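\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\Prob}{\mathbb P}
\newcommand{\zug}[1]{\langle #1\rangle}

\title{Short Proofs for the Hierarchy of Nondeterminism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Between deterministic and nondeterministic automata lie the automata that are \emph{determinizable by pruning} (DBP), \emph{history deterministic} (HD), and \emph{semantically deterministic} (SD). Abu Radi, Kupferman, and Leshkowitz settled the strictness, expressive power, complexity, and probabilistic behavior of this hierarchy for B\"uchi, co-B\"uchi, and weak automata. We give a simpler, self-contained proof of their classification. One automaton, whose prunings are the $3$-colorings of a graph, separates DBP from HD and shows that telling them apart is NP-hard, for both the B\"uchi and the co-B\"uchi conditions. A reduction with $2n+2$ states from universality of automata on finite words shows that deciding semantic determinism is PSPACE-hard. The positive probabilistic results follow from one rule: move along a shortest path to a target.
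\end{abstract}

\section{Introduction}

A nondeterministic automaton may base its choices on input that it has not read yet. In synthesis and in the analysis of probabilistic systems this input is not available, and so one looks for restricted forms of nondeterminism. An automaton is \emph{determinizable by pruning} (DBP) if its choices can be fixed in advance, and it is \emph{history deterministic} (HD) if they can be made online~\cite{HP06}. It is \emph{semantically deterministic} (SD) if the alternatives in each choice accept the same words. On infinite words the last requirement is weaker than it looks: no single choice is a mistake, but infinitely many choices together may be.

Abu Radi, Kupferman, and Leshkowitz~\cite{AKL25}, building on~\cite{BKKS13,KS15,KM19}, studied these notions as a hierarchy. We collect their main results in one statement. In it, NBW, NCW, and NWW denote nondeterministic B\"uchi, co-B\"uchi, and weak word automata, a leading D denotes deterministic ones, and $\preceq$ and $\prec$ denote inclusion and strict inclusion of classes of automata. As in~\cite{AKL25}, HD automata count as SD once their unused parts are removed (see Section~\ref{levels}).

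\begin{thm}[\cite{AKL25}]\label{main}
Let ${\rm X}\in\{{\rm B,C,W}\}$.
\begin{enumerate}
\item {\rm DXW} $\prec$ {\rm DBP-NXW} $\preceq$ {\rm HD-NXW} $\prec$ {\rm SD-NXW} $\prec$ {\rm NXW}, and all four inclusions are strict when ${\rm X}\in\{{\rm B,C}\}$.
\item When ${\rm X}\in\{{\rm B,W}\}$, the first four classes recognize the same languages, and the fifth recognizes more.
\item It is PSPACE-complete to decide whether an NXW is SD. When ${\rm X}\in\{{\rm B,C}\}$, it is NP-complete to decide whether an NXW is DBP, even if it is known to be HD.
\item SD-NBWs and HD-NCWs are almost-DBP: they have a deterministic pruning that loses only a set of words of measure zero. This fails for some NWW and for some SD-NCW.
\item SD-NBWs are good for Markov decision processes (MDPs). This fails for some SD-NCW.
\end{enumerate}
\end{thm}

We prove all five parts, without using any lemma of~\cite{AKL25}. Below we compare each argument with the earlier one, and say what is borrowed.

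\paragraph{Strictness and deciding DBPness}
Earlier work needs several constructions here. The examples of Boker, Kuperberg, Kupferman, and Skrzypczak~\cite{BKKS13} separate DBP from HD. NP-hardness is obtained from Hamiltonian cycle for co-B\"uchi automata~\cite{KM19,AKL25}, and from SAT for B\"uchi automata~\cite{AKL25}, the latter with an HD strategy that tracks clauses and an appendix that verifies it. Proposition~\ref{color} replaces all of these. We start from the B\"uchi example of~\cite{BKKS13}, which looks for the infixes $xaxa$ and $xbxb$, and whose HD strategy just alternates between two choices (see the presentation in~\cite{CPT26}). Like that example and the SAT reduction, our automaton has a guessing part followed by a deterministic part. The new step is to replace the letter $x$ by the vertices of a graph, which turns a pruning into a coloring. Our three-state examples for the other separations are variants of the letter-guessing automata of~\cite{AKL25}.

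\paragraph{Expressive power}
The construction for this part is not new. It is the subset construction of Kuperberg and Skrzypczak~\cite{KS15}, restarted from a single accepting state, a version that~\cite{AKL25} mentions in a footnote. With this version, finite runs can be concatenated directly, and the argument by K\"onig's lemma in~\cite{AKL25} is not needed.

\paragraph{Deciding semantic determinism}
The lower bound in~\cite{AKL25} encodes the computations of a Turing machine, which is first modified so that it halts from every configuration and then starts again. We keep its idea of allowing a return to the initial state at any time, but reduce from universality of automata on finite words. Such automata are embedded in SD B\"uchi automata, using separator letters, in~\cite{AK23}. For weak automata, the obstacle is to accept the words in which the separator stops appearing. We overcome it with $n$ additional states, using the classical ruler sequence $0,1,0,2,0,1,0,\ldots$ as a counter.

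\paragraph{Approximation and MDPs}
The proof of part~4 in~\cite{AKL25} uses memoryless determinacy of stochastic games for B\"uchi automata. For co-B\"uchi automata it uses determinization and a typeness theorem for HD automata~\cite{BKS17}. We need none of these. In both cases we write the pruning down, using the familiar shortest-path strategy for reachability in MDPs. The same lemma gives part~5.

\medskip
We rely on five classical facts. Graph $3$-colorability is NP-complete~\cite{GJS76}. Universality of nondeterministic automata on finite words (NFWs) is PSPACE-complete~\cite{MS72}. Equivalence of NBWs is in PSPACE~\cite{SVW87}. The language ``finitely many $a$'s'' over $\{a,b\}$ has an NWW but no DBW~\cite{Lan69}. Finally, for part~5 only, the probability of visiting a given set of states of a finite MDP infinitely often is maximized by a pure memoryless strategy~\cite{CJH04}.

\section{Preliminaries}

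\subsection{Automata}
An \emph{automaton} $\A=\zug{\Sigma,Q,q_0,\delta,\alpha}$ has a finite alphabet $\Sigma$, a finite set $Q$ of states, an initial state $q_0$, a set $\alpha\subseteq Q$, and a nonempty set $\delta(q,\sigma)\subseteq Q$ of successors for each state $q$ and letter $\sigma$. We also apply $\delta$ to sets of states and to finite words. Runs are on infinite words. Under the \emph{B\"uchi} condition, the accepting runs are those with infinitely many visits to $\alpha$, and under the \emph{co-B\"uchi} condition they are those with finitely many. A B\"uchi automaton is \emph{weak} if no cycle, simple or not, meets both $\alpha$ and $Q\setminus\alpha$. By complementing $\alpha$, we also regard a weak automaton as a co-B\"uchi one.

We write $L(q)$ for the set of words that have an accepting run from $q$, and set $L(\A)=L(q_0)$. A state or an automaton is \emph{universal} if it accepts every word. A \emph{sink} is a state that is its own only successor on every letter. For $u\in\Sigma^*$, let $u^{-1}L=\{w: uw\in L\}$. Whenever a construction has to select one of several states, it takes the first in some fixed order.

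\subsection{Probability}
A \emph{source} is a finite Markov chain with an initial state, in which each transition $\zug{s,\sigma,s'}$ carries a letter $\sigma$ and has a positive probability. A source thus emits a random infinite word. The \emph{uniform source} has one state and emits each letter with probability $1/|\Sigma|$. We denote the measure that it induces on $\Sigma^\omega$ by $\Prob$.

\subsection{Levels of Nondeterminism}\label{levels}
A \emph{pruning} of $\A$ keeps exactly one successor for each state and letter. The automaton $\A$ is \emph{DBP} if some pruning $\D$ has $L(\D)=L(\A)$, and \emph{almost-DBP} if some pruning $\D$ has $\Prob(L(\A)\setminus L(\D))=0$.

A \emph{strategy} is a function $f:\Sigma^*\to Q$ with $f(\epsilon)=q_0$ and $f(u\sigma)\in\delta(f(u),\sigma)$. It induces a run on every word. The automaton is \emph{HD} if some strategy induces an accepting run on each word of $L(\A)$. Deterministic automata are clearly DBP, and DBP automata are clearly HD.

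The automaton is \emph{SD} if, for all $q$ and $\sigma$, the states in $\delta(q,\sigma)$ have the same language. The union of their languages is $\sigma^{-1}L(q)$, so by induction an SD automaton satisfies
\begin{equation}\label{res}
L(q)=u^{-1}L(\A)\qquad\text{for all $u\in\Sigma^*$ and $q\in\delta(q_0,u)$.}
\end{equation}

Given an HD automaton with a witness $f$, we \emph{trim} it by keeping only the states $f(u)$ and the transitions $\zug{f(u),\sigma,f(u\sigma)}$. In the result, $f(u)$ accepts every word of $u^{-1}L(\A)$ by following $f$, and it accepts no other word, since it is reachable on $u$. So every $\sigma$-successor of a state $q$ has the language $\sigma^{-1}L(q)$. The trimmed automaton is therefore equivalent to $\A$, is HD with the witness $f$, and is SD. It is weak if $\A$ is. This is the sense in which HD automata are SD.

\section{Syntactic and Semantic Hierarchies}\label{hier}

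We begin with the automaton that separates DBP from HD. Let $G=\zug{V,E}$ be an undirected graph, and let $\Sigma$ be the disjoint union of $V$ and the set $\{1,2,3\}$ of \emph{colors}. A \emph{conflict} is a four-letter word $ucvc$ in which $\{u,v\}\in E$ and $c$ is a color. Let $F_{\rm B}$ be the set of five-letter words that have a conflict as an infix, and let $F_{\rm C}=\Sigma^5\setminus F_{\rm B}$. Define
\begin{align*}
L_{\rm B}&=\{w\in\Sigma^\omega:\text{infixes from $F_{\rm B}$ occur in $w$ infinitely often}\},\\
L_{\rm C}&=\{w\in\Sigma^\omega:\text{infixes from $F_{\rm C}$ occur in $w$ finitely often}\}.
\end{align*}
In both languages, every word has infinitely many occurrences of conflicts. Also, both contain $(ucvc)^\omega$ for each conflict $ucvc$, as any five consecutive letters of this word include $ucvc$ or $vcuc$.

For ${\rm X}\in\{{\rm B,C}\}$, the NXW $\A^{\rm X}_G$ consists of two parts.
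\begin{itemize}
\item The \emph{gate} has the initial state $p$ and three more states $g_1,g_2,g_3$. For each vertex $v$ and color $c$,
\[
\delta(p,v)=\{g_1,g_2,g_3\}\qquad\text{and}\qquad\delta(g_c,c)=\{p\}.
\]
On all other letters, the states of the gate move to the state $\epsilon$ of the scanner.
\item The \emph{scanner} has as states the words of length at most $4$. On reading $\sigma$ in the state $x$, it moves to $p$ if $x\sigma\in F_{\rm X}$. Otherwise it moves to the longest suffix of $x\sigma$ of length at most $4$.
\end{itemize}
We take $\alpha=\{\epsilon\}$ when ${\rm X}={\rm B}$, and $\alpha=\{p\}$ when ${\rm X}={\rm C}$.

\begin{prop}\label{color}
The automaton $\A^{\rm X}_G$ is HD and SD. It is DBP iff $G$ is $3$-colorable.
\end{prop}

\begin{proof}
Call a run \emph{trapped} if it eventually stays in the gate. We claim that a run on $w$, from any state, is accepting iff it is not trapped and $w\in L_{\rm X}$. A trapped run visits $p$ infinitely often and $\epsilon$ finitely often, and so is rejecting. Consider a run that is not trapped. If infixes from $F_{\rm X}$ occur infinitely often, it keeps moving between the two parts, and visits both $p$ and $\epsilon$ infinitely often. Otherwise it eventually stays in the scanner, and visits both finitely often. The claim follows.

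The only way to read a conflict while staying in the gate is
\begin{equation}\label{stuck}
p\xrightarrow{\ u\ }g_c\xrightarrow{\ c\ }p\xrightarrow{\ v\ }g_c\xrightarrow{\ c\ }p.
\end{equation}
So every rejecting run on a word of $L_{\rm X}$ has a segment~\eqref{stuck} with $\{u,v\}\in E$.

A run that alternates between $g_1$ and $g_2$ at its successive choices has no such segment. Hence all states have the language $L_{\rm X}$, and the automaton is both SD and HD.

A pruning is a map $\chi:V\to\{1,2,3\}$, which keeps the $v$-transition from $p$ to $g_{\chi(v)}$. If $\chi$ is a proper coloring, then~\eqref{stuck} cannot occur, and the pruning accepts all of $L_{\rm X}$. If $\chi(u)=\chi(v)=c$ for an edge $\{u,v\}$, then the run of the pruning on $(ucvc)^\omega\in L_{\rm X}$ is trapped.
\end{proof}

For the other separations we use three automata over $\{a,b\}$. Each has the states $q_a$, $q_b$, and $t$, with $q_a$ initial. The state $q_\sigma$ predicts that the next letter is $\sigma$:
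\[
\delta(q_\sigma,\sigma)=\{q_a,q_b\},\qquad \delta(q_\sigma,\sigma')=\{t\}\quad\text{for }\sigma'\neq\sigma .
\]
\begin{itemize}
\item In the NWW $\A_1$, the state $t$ is a sink and $\alpha=\{t\}$. All states are universal, since a run can make a wrong prediction on purpose.
\item In the NWW $\A_2$, the state $t$ is a sink and $\alpha=\{q_a,q_b\}$. Here $L(q_\sigma)=\sigma\cdot\{a,b\}^\omega$.
\item In the NCW $\A_3$, the state $t$ has the successors $q_a$ and $q_b$ on both letters, and $\alpha=\{t\}$. All states are universal, since a run can predict correctly from the second letter on.
\end{itemize}

\begin{thm}[Syntactic Hierarchy]\label{syn}
For ${\rm X}\in\{{\rm B,C,W}\}$, there are a DBP-NXW that is not deterministic, an SD-NXW that is not HD, and an NXW that is not SD. For ${\rm X}\in\{{\rm B,C}\}$, there is an HD-NXW that is not DBP.
\end{thm}

\begin{proof}
Weak examples suffice for the first three claims. The NWW with two states, both in $\alpha$, and all possible transitions is DBP and not deterministic. The NWW $\A_1$ is SD. It is not HD, since for each strategy, the word that always supplies the predicted letter keeps the run away from $t$. The NWW $\A_2$ is not SD. For the last claim, apply Proposition~\ref{color} to the complete graph on four vertices.
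\end{proof}

With the inclusions from Section~\ref{levels}, this is part~1 of Theorem~\ref{main}. Since ``finitely many $a$'s'' has an NWW and no DBW, part~2 reduces to the following.

\begin{thm}[Semantic Hierarchy]\label{sem}
Each SD-NBW $\A$ has an equivalent DBW $\D$, which is weak if $\A$ is.
\end{thm}

\begin{proof}
The accepting states of $\D$ are the singletons $\{q\}$ with $q\in\alpha$, and its other states are the nonempty subsets of $Q\setminus\alpha$. It starts in $\{q_0\}$. On reading $\sigma$ in $S$, it moves to $\delta(S,\sigma)$ if this set avoids $\alpha$, and otherwise to $\{q\}$ for one $q\in\delta(S,\sigma)\cap\alpha$.

By selecting predecessors backwards, we can lift each finite path $S_0,\ldots,S_m$ of $\D$ to a path $s_0,\ldots,s_m$ of $\A$ on the same word, with $s_i\in S_i$. Cut an accepting run of $\D$ at its accepting states. As these are singletons, the lifted pieces fit together into an accepting run of $\A$. Similarly, a cycle of $\D$ through an accepting state $\{q\}$ and a nonaccepting state lifts to a cycle through $q$ and a state outside $\alpha$. So $L(\D)\subseteq L(\A)$, and weakness is preserved.

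Suppose that $\D$ rejects a word. Write it as $uw$, where $\D$ visits no accepting state from the end of $u$ on, and let $q$ belong to the set reached on $u$. Along $w$, the automaton $\D$ keeps all successors and never meets $\alpha$. Thus $w\notin L(q)$, and $uw\notin L(\A)$ by~\eqref{res}.
\end{proof}

\section{Deciding the Level of an Automaton}

This section proves part~3. We start with semantic determinism.

\begin{thm}\label{pspace}
For each ${\rm X}\in\{{\rm B,C,W}\}$, the set of NXWs that are SD is PSPACE-complete.
\end{thm}

\begin{proof}
The upper bound takes polynomially many equivalence checks between states. For this purpose an NCW is turned into an NBW of linear size, which guesses a point after which $\alpha$ is avoided.

It suffices to prove hardness for NWWs. Let $\N$ be an NFW with $n$ states over an alphabet $\Gamma$, and let $\Sigma=(\Gamma\times\{0,\ldots,n-1\})\cup\{\#\}$. We call $k$ the \emph{rank} of the letter $\zug{a,k}$, and let $\N$ read such letters by ignoring their ranks. The NWW $\A$ has the states of $\N$, a new initial state $h$, states $c_0,\ldots,c_{n-1}$, and a sink $\top$, with $\alpha=\{\top\}$. It has the transitions of $\N$ and the following ones.
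\begin{itemize}
\item Every state except $\top$ can move to $h$ on every letter.
\item On $\#$, the state $h$ can move to the initial state of $\N$, and the accepting states of $\N$ can move to $\top$.
\item On a letter of rank $k$, the state $h$ can move to $c_k$, and $c_k$ can move to $\top$. On a letter of smaller rank, $c_k$ can stay in place.
\end{itemize}
Looking at the last visit of an accepting run to $h$, we see that $\A$ accepts exactly the words that have an infix of one of two kinds:
\begin{enumerate}
\item[(I1)] $\#x\#$, where $x$ is $\#$-free and accepted by $\N$;
\item[(I2)] two letters of the same rank, with only letters of smaller rank (possibly none) between them.
\end{enumerate}

First, $\A$ is SD iff it is universal. Indeed, if $h$ is universal then so is every state, by the transitions to $h$. Conversely, $h$ and $\top$ are successors of $c_0$ on the same letter, so if $\A$ is SD then $h$ is universal.

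Second, $\A$ is universal iff $\N$ is. Suppose that $\N$ is universal. A word with infinitely many $\#$'s satisfies (I1). Any other word satisfies (I2), with the largest rank that occurs in it infinitely often.

Suppose now that $\N$ is not universal. By the subset construction, it rejects a word $a_1\cdots a_m$ with $m<2^n$. Obtain $x$ by giving $a_i$ the largest rank $k$ such that $2^k$ divides $i$. Between two odd multiples of $2^k$ lies a multiple of $2^{k+1}$, so any two letters of $x$ with the same rank are separated by a letter of larger rank. Hence $(\#x)^\omega$ satisfies neither (I1) nor (I2).
\end{proof}

For DBPness, the reduction is already in hand.

\begin{thm}\label{np}
For each ${\rm X}\in\{{\rm B,C}\}$, the set of NXWs that are DBP is NP-complete. Hardness holds for automata that are both HD and SD.
\end{thm}

\begin{proof}
The automaton $\A^{\rm X}_G$ has $O(|V|^4)$ states and can be built in polynomial time, so Proposition~\ref{color} gives hardness. For the upper bound, guess a pruning $\D$ of the given automaton $\A$. It loses a word iff the product of $\A$ and $\D$ has a reachable cycle that is accepting for $\A$ and rejecting for $\D$. This asks for a cycle that meets $\alpha$ in one specified coordinate and avoids $\alpha$ in the other, which can be checked in polynomial time.
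\end{proof}

\section{Approximation by Pruning}

We turn to part~4. With part~5 in mind, we first work with an arbitrary source, with set of states $S$. Fix an automaton $\A$ and a \emph{target} $T\subseteq Q$. Form a graph on $S\times Q$, with an edge from $\zug{s,q}$ to $\zug{s',q'}$ whenever the source has a transition $\zug{s,\sigma,s'}$ with $q'\in\delta(q,\sigma)$. Let $d(s,q)$ be the distance, possibly infinite, from $\zug{s,q}$ to $S\times T$.

The \emph{greedy run} is built online. When the source takes $\zug{s,\sigma,s'}$, the run moves from its current state $q$ to a state $q'\in\delta(q,\sigma)$ that minimizes $d(s',q')$. For the uniform source, this choice depends only on $q$ and $\sigma$, and so it defines the \emph{greedy pruning}.

\begin{lem}\label{greedy}
With probability $1$, the greedy run visits $T$ infinitely often or reaches a pair with $d=\infty$.
\end{lem}

\begin{proof}
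Let $\rho$ be the least probability of a transition of the source, and let $N=|S|\cdot|Q|$. Whenever $0<d<\infty$, with probability at least $\rho$ the source takes the first transition of a shortest path, and then the greedy choice decreases $d$. So whenever $d<\infty$, the run visits $T$ within $N$ steps with probability at least $\rho^N$. The probability that $0<d<\infty$ holds at all the times $i,\ldots,i+jN$ is therefore at most $(1-\rho^N)^j$. Let $j$ tend to infinity, and take the union over $i$.
\end{proof}

\begin{thm}\label{buchi}
Consider an SD-NBW $\A$, any source, and the target $\alpha$. With probability $1$, if the emitted word is in $L(\A)$, then the greedy run is accepting. In particular, $\A$ is almost-DBP.
\end{thm}

\begin{proof}
Suppose that the source emits $uw$, and that the pair $\zug{s,q}$ reached after $u$ has $d(s,q)=\infty$. Since $w$ labels a path of the source from $s$, no run on $w$ from $q$ visits $\alpha$. By~\eqref{res}, $uw\notin L(\A)$. Now apply Lemma~\ref{greedy}.
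\end{proof}

For co-B\"uchi automata, we aim instead at the states from which $\alpha$ can be avoided whatever the input is.

\begin{thm}\label{cobuchi}
If $\A$ is an HD-NCW, then it is almost-DBP.
\end{thm}

\begin{proof}
Trim $\A$ to a witness $f$. This is harmless, as a pruning of the trimmed automaton extends to a pruning of $\A$ with the same language. Let $n=|Q|$, and define
\[
U_0=\alpha,\qquad U_{j+1}=U_j\cup\{q:\delta(q,\sigma)\subseteq U_j\text{ for some }\sigma\},\qquad T=Q\setminus U_n .
\]
Since $U_{n+1}=U_n$, each state of $T$ has a successor in $T$ on every letter. So once the greedy pruning for $T$ enters $T$, it stays there and accepts.

Let $q=f(u)$ be a state from which $T$ is unreachable. We claim that $\Prob(L(q))=0$. For each extension $u'$ of $u$ we have $f(u')\in U_n$, and descending through the sets $U_j$ gives a word $v$ with $|v|\le n$ and $f(u'v)\in\alpha$. Thus, when $f$ reads $uw$ for a random $w$, at every time after $u$ it has conditional probability at least $|\Sigma|^{-n}$ of visiting $\alpha$ within $n$ steps. Its run is therefore almost surely rejecting. As $f$ is a witness, $L(q)=u^{-1}L(\A)$ has measure zero.

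By Lemma~\ref{greedy} and~\eqref{res}, almost every word of $L(\A)$ that the greedy pruning rejects belongs to $\Sigma^*\cdot L(q)$ for such a state $q$. These sets have measure zero.
\end{proof}

The negative results use the automata $\A_2$ and $\A_3$ of Section~\ref{hier}.

\begin{thm}\label{neg}
In the NWW $\A_2$ and in the SD-NCW $\A_3$, a run built online on a uniformly random word, even with the help of randomization, is almost surely rejecting. Neither automaton is almost-DBP.
\end{thm}

\begin{proof}
Whatever the past is, a run in $q_a$ or $q_b$ moves to $t$ with probability $1/2$. So it almost surely visits $t$ infinitely often, which is rejecting in both automata. In particular, the language of each pruning has measure zero, whereas $\Prob(L(\A_2))=1/2$ and $\Prob(L(\A_3))=1$.
\end{proof}

\section{Semantic Determinism and MDPs}

A labeled \emph{MDP} $\M$ has finitely many states, an initial state $s_0$, and a label $\tau(s)\in\Sigma$ for each state $s$. In each state a player selects one of finitely many actions, and the action determines the distribution of the next state. The player's strategy may use the history and randomization. A play $s_0,s_1,\ldots$ emits the word $\tau(s_1)\tau(s_2)\cdots$.

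Given an automaton $\A$, let $\mathrm{PSem}$ be the supremum, over all strategies, of the probability that the emitted word is in $L(\A)$. Suppose next that on seeing $s_i$, for $i\geq1$, the player must also select a state $q_i\in\delta(q_{i-1},\tau(s_i))$. Let $\mathrm{PSyn}$ be the supremum of the probability that the run $q_0,q_1,\ldots$ is accepting. Clearly $\mathrm{PSyn}\le\mathrm{PSem}$. The automaton is \emph{good for MDPs} (GFM) if equality holds for every $\M$~\cite{HPSSTW20}.

\begin{thm}\label{gfm}
If $\A$ is an SD-NBW, then it is GFM. The SD-NCW $\A_3$ is not GFM.
\end{thm}

\begin{proof}
Let $\D$ be the DBW that Theorem~\ref{sem} gives for $\A$, and run $\D$ on the word emitted by $\M$. The product is a finite MDP, in which $\mathrm{PSem}$ is the optimal probability of visiting the accepting states of $\D$ infinitely often. Fix a pure memoryless strategy that attains it. The product then becomes a source, which emits a word of $L(\A)$ with probability $\mathrm{PSem}$. A player who follows this strategy knows the state of the source, and so can build the greedy run of $\A$. By Theorem~\ref{buchi}, $\mathrm{PSyn}\ge\mathrm{PSem}$.

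For $\A_3$, take an MDP with two states, labeled $a$ and $b$, and one action that selects the next state uniformly. Then $\mathrm{PSem}=1$, and $\mathrm{PSyn}=0$ by Theorem~\ref{neg}.
\end{proof}

This is part~5, and it completes the proof of Theorem~\ref{main}.

\end{document}
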